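\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sm}{\smallsetminus}
\title[Collineation group as a maximal closed subgroup]{Collineation group
as a maximal closed subgroup: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\Psi$ be an infinite projective space of dimension $\ge 2$ over an
arbitrary field. F.Bogomolov and M.Rovinsky proved in \cite{BR} that the
projective group and any permutation of $\Psi$ which does not preserve
collinearity generate a dense subgroup of the symmetric group
$\mathfrak{S}_{\Psi}$.

We give a short proof of this result (Theorem \ref{density}), for all
fields and all dimensions, using only elementary linear algebra.
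\end{abstract}
\maketitle

Let $V$ be a vector space over a field $k$, of finite or infinite
dimension $\ge 3$, and let $\Psi=\mathbb{P}(V)$ be the set of its
one-dimensional subspaces. A subgroup $H$ of the group
$\mathfrak{S}_{\Psi}$ of all permutations of $\Psi$ is
$N$-{\sl transitive} if the ordered $N$-tuples of distinct points form a
single $H$-orbit. A basic open set of the pointwise convergence topology
is given by prescribing a permutation at finitely many points, so $H$ is
{\sl dense} exactly when it is $N$-transitive for every $N$.

The theorem of \cite{BR} says that, for infinite $\Psi$, the group $H$ is
dense as soon as it contains $\PGL(V)$ and takes some collinear triple to
a non-collinear one. It is the infinite counterpart of a theorem of
W.M.Kantor and T.P.McDonough \cite{KM}. The proof in \cite[\S\S3--4]{BR}
goes through ten lemmas. It distinguishes two types of groups $H$, and for
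the second type it needs different arguments for infinite fields, for
finite fields, and for $\mathbb{F}_2$.

The other treatments known to us concern special cases:
\begin{itemize}
\item I.Kaplan and P.Simon \cite{KS} deduce the case $k=\mathbb{Q}$, and
its affine analogue, from the classification of Jordan groups by
S.A.Adeleke and H.D.Macpherson \cite{AM}. They also point out that the
case of countable dimension over a finite field appears in
\cite[Example 7.10]{MN};
\item B.Bodor, K.Kalina and Cs.Szab\'o \cite[Theorem 2.3]{BKS} give a short
direct proof in countable dimension over $\mathbb{F}_2$;
\item B.Bodor, M.Pinsker, L.Schiffer and Cs.Szab\'o \cite{BPSS} cover
countable dimension over $\mathbb{F}_p$, $p$ an odd prime, while
classifying the closed overgroups of $\mathrm{GL}(V)$ in $\mathfrak{S}_V$.
\end{itemize}

Our proof rests on one construction. To a finite set $S\subset\Psi$ we
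attach the set $E(S)$ of all points $x$ such that $hx$ lies in the span of
$hS$ for every $h\in H$. Suppose that $H$ is $N$-transitive and
$|S|=N\ge 3$. A single involution shows that any $N$ points of $E(S)$ have
the same span as $S$. This forces $E(S)=S$, which in turn gives
$(N+1)$-transitivity. No external result is used.

Several ingredients come from earlier work. The induction on $N$, its
base, and the use of projective transformations identical on a subspace
are as in \cite{BR}. Obtaining a Steiner system from complements of Jordan
sets, which is the idea behind Lemma \ref{exchange}, is classical,
cf.~\cite{Kantor,AM}. A one-point analogue of $E$ occurs in
\cite[\S3]{BPSS}. In \cite[\S1.3]{KS} Steiner systems are excluded by
finding too many collinear points in a block, as we do in Lemma
\ref{trivial}. The configuration and the transposition which finish that
lemma over $\mathbb{F}_2$ appear in the proof of \cite[Theorem 2.3]{BKS}.
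What we add is the direct reduction, in Lemmas \ref{step} and
\ref{exchange}, of the whole theorem to these few lines of linear algebra.

\section{Overgroups of the projective group: involutions and envelopes}

Throughout, $H$ is a group with
$\PGL(V)\subseteq H\subseteq\mathfrak{S}_{\Psi}$. We write $[v]$ for the
point given by a non-zero vector $v$, and $\langle S\rangle$ for the
projective subspace spanned by $S\subseteq\Psi$. An $N$-{\sl set} is a set
of $N$ points of $\Psi$.

\begin{lemma} \label{swap} Let $x,y$ be points outside a projective
subspace $P\subset\Psi$. Then some element of $\PGL(V)$ fixes $P$
pointwise and interchanges $x$ and $y$. \end{lemma}
{\it Proof.} Let $P=\mathbb{P}(W)$. The images of $x$ and $y$ in $V/W$ are
one-dimensional, so some linear form $f$ on $V$ vanishes on $W$, but on
neither $x$ nor $y$. Write $x=[u]$ and $y=[v]$ with $f(u)=1$ and
$f(v)=-1$. The linear map $z\mapsto z+f(z)(v-u)$ is identical on $W$,
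interchanges $u$ and $v$, and is its own inverse. \qed

\vspace{4mm}

Define the $H$-{\sl envelope} of a finite set $S\subset\Psi$ by
$$E(S):=\bigcap_{h\in H}h^{-1}\langle hS\rangle .$$
It has the following properties:
\begin{itemize}
\item[(E1)] $S\subseteq E(S)\subseteq\langle S\rangle$;
\item[(E2)] $E(gS)=gE(S)$ for all $g\in H$;
\item[(E3)] if $T\subseteq E(S)$ then $E(T)\subseteq E(S)$.
\end{itemize}
The first two are immediate. In (E3), for each $h\in H$ we have
$hT\subseteq\langle hS\rangle$, and hence
$\langle hT\rangle\subseteq\langle hS\rangle$.

\section{Envelopes and multiple transitivity}

\begin{theorem}[Bogomolov--Rovinsky] \label{density} Let $V$ be a vector
space of dimension $\ge 3$ over a field $k$, and suppose that
$\Psi=\mathbb{P}(V)$ is infinite. If a subgroup
$H\subseteq\mathfrak{S}_{\Psi}$ contains $\PGL(V)$ and a permutation taking
some collinear triple to a non-collinear one, then $H$ is dense in
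$\mathfrak{S}_{\Psi}$. \end{theorem}
{\it Proof.} An ordered triple of distinct points has the form
$([u],[v],[u+v])$ or $([u],[v],[w])$, where $u,v,w$ are independent. Thus
$\PGL(V)$ has two orbits on such triples, the collinear and the
non-collinear one. By hypothesis $H$ merges them, so $H$ is 3-transitive.

For the rest of the proof we assume that $H$ is $N$-transitive for some
$N\ge 3$, and we show that it is $(N+1)$-transitive.

Since $\Psi$ is infinite, either $k$ is infinite, and then all lines are
infinite, or $k$ is finite, and then $\dim V$ is infinite and finite sets
have finite spans. In both cases the complement of the span of a finite
set is empty or infinite. (For infinite $k$, note that a line through a
point of the complement meets the span at most once.)

\begin{lemma} \label{step} If $E(S)=S$ for all $N$-sets $S$, then $H$ is
$(N+1)$-transitive. \end{lemma}
{\it Proof.} Choose an $N$-set $S$, collinear if $k$ is infinite. Then
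$L:=\langle S\rangle$ is a line or a finite set. As $H$ is $N$-transitive,
it suffices to show that the pointwise stabilizer $H_S$ of $S$ is
transitive on $\Psi\sm S$. By Lemma \ref{swap}, the set $\Psi\sm L$ lies
in one $H_S$-orbit. So we only have to move a given point $x\in L\sm S$
out of $L$ by an element of $H_S$.

As $x\notin E(S)$, there is $h\in H$ such that $x$ belongs to
$$A:=h^{-1}(\Psi\sm\langle hS\rangle).$$
The set $A$ is infinite and disjoint from $S$. By Lemma \ref{swap} and
conjugation by $h$, it is a {\sl Jordan set}: the elements of $H$ which are
identical outside $A$ act transitively on $A$. These elements lie in
$H_S$, so we are done if $A\not\subseteq L$.

If $A\subseteq L$, then $L$ is infinite, so it is a line. Take
$g\in\PGL(V)$ with $gx=x$ and $gL\neq L$. Then $gA$ is an infinite Jordan
set with $gA\cap L=\{x\}$. Thus $gA$ contains $x$, is disjoint from $S$
and is not contained in $L$, and we use it in place of $A$. \qed

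\vspace{4mm}

Fix an $(N-1)$-set $R_0$ which is collinear if $k$ is infinite, and
independent if $k$ is finite. Its span is a proper subspace, so we can
also fix a point $x_0\notin\langle R_0\rangle$.

\begin{lemma} \label{exchange} Let $S$ and $T$ be $N$-sets with
$T\subseteq E(S)$. Then $E(T)=E(S)$ and
$\langle T\rangle=\langle S\rangle$. \end{lemma}
{\it Proof.} By (E1), a set and its envelope have the same span, so it is
enough to prove that $E(T)=E(S)$.

Suppose first that $S=R\cup\{x\}$ and $T=R\cup\{y\}$ for an $(N-1)$-set
$R$. By (E2) and $N$-transitivity, we may assume that $R=R_0$ and $y=x_0$,
so that $y\notin\langle R\rangle$. Since
$y\in E(S)\subseteq\langle R\cup\{x\}\rangle$, we have
$x\notin\langle R\rangle$ as well. Lemma \ref{swap} now gives an element
of $H$ interchanging $S$ and $T$. It turns the inclusion
$T\subseteq E(S)$ into $S\subseteq E(T)$, and (E3) yields $E(T)=E(S)$.

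In general, pass from $S$ to $T$ by replacing the points of $S\sm T$ with
those of $T\sm S$ one at a time. All the sets obtained lie in $E(S)$, so by
the case just treated no step changes the envelope. \qed

\section{Triviality of the envelopes and completion of the proof}

We keep the assumption that $H$ is $N$-transitive and $N\ge 3$.

\begin{lemma} \label{trivial} One has $E(S)=S$ for every $N$-set $S$.
\end{lemma}
{\it Proof.} By (E2) and $N$-transitivity, the cardinality of $E(S)\sm S$
is the same for all $N$-sets $S$. Suppose that it is not zero. Take
$S=R_0\cup\{x_0\}$, and let $y$ be any point of $E(S)\sm S$.

By Lemma \ref{exchange}, the set $R_0\cup\{y\}$ spans $\langle S\rangle$,
so $y\in\langle S\rangle\sm\langle R_0\rangle$. Writing
$\langle R_0\rangle=\mathbb{P}(W)$ and $x_0=[u]$, we get $y=[u+w]$ with
$0\neq w\in W$. For each $\lambda\in k^{\times}$ there is an automorphism
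of $V$ which is identical on $W$ and sends $u$ to $\lambda u$. It fixes
$S$, so it preserves $E(S)$. Therefore $E(S)$ contains the $|k|$ distinct
collinear points
$$[u]\qquad\text{and}\qquad[\lambda u+w],\quad\lambda\in k^{\times}.$$

If $k$ is infinite, then $N$ of these points span a line, whereas
$\langle S\rangle$ is a plane because $|R_0|\ge 2$. This contradicts
Lemma \ref{exchange}.

So $k$ is finite and $S$ is independent. By Lemma \ref{exchange}, any $N$
points of $E(S)$ are then independent. As $N\ge 3$, no three points of
$E(S)$ are collinear, and hence $k=\mathbb{F}_2$. We now identify points
with non-zero vectors. The vector $y$ lies in the span of $S$ and is
independent of any $N-1$ elements of $S$, so it is the sum of all elements
of $S$. In particular, $y$ is unique. Hence $E(T)\sm T$ is a single point
for every $N$-set $T$.

Apply this to $T=\{v_1,\dots,v_N\}$, where $v_1,\dots,v_{N-1}$ are
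independent and $v_N$ is their sum. These vectors are distinct since
$N\ge 3$, and the only non-trivial linear relation among them is
$v_1+\dots+v_N=0$. Write the point of $E(T)\sm T$ as $z=\sum_{i\in I}v_i$,
where $I\subseteq\{1,\dots,N\}$. As $z\neq 0$, there are indices $i\in I$
and $j\notin I$. The transposition of $v_i$ and $v_j$ in $T$ respects the
relation, so it extends to an automorphism of $V$. This automorphism
preserves $T$, and so it fixes $z$ by (E2). But it sends $z$ to
$z+v_i+v_j\neq z$, a contradiction. \qed

\vspace{4mm}

By Lemmas \ref{trivial} and \ref{step}, the group $H$ is
$(N+1)$-transitive. This completes the induction and proves
Theorem \ref{density}. \qed

\section{Remarks on the scope of the argument}

1. The collineation group of $\Psi$ is closed, being the automorphism group
of the ternary relation of collinearity. Any strictly larger group
satisfies the hypotheses of Theorem \ref{density} when $\Psi$ is infinite.
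We thus recover the statement of \cite{BR} that the collineation group is
a maximal proper closed subgroup of $\mathfrak{S}_{\Psi}$.

2. Commutativity of $k$ was never used. The theorem and its proof hold as
written for a left vector space $V$ over a division ring, where $\PGL(V)$
denotes the image of $\mathrm{GL}(V)$ in $\mathfrak{S}_{\Psi}$.

3. The assumption that $\Psi$ is infinite enters in Lemma \ref{step} and in
the choice of $R_0$ and $x_0$. The argument does not reprove the theorem
of \cite{KM} on finite spaces.

\end{document}
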